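\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bW}{\mathbb W}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\T}{\Theta}
\newcommand{\tX}{\widetilde X}
\newcommand{\E}{\mathsf E_6}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{definition}
\newtheorem{theoremi}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
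\numberwithin{equation}{section}
\begin{document}

\title[Cycles on the theta divisor of an abelian fivefold]{The 27 surfaces and the Chow groups of the theta divisor of an abelian fivefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\T$ be any smooth theta divisor in an abelian fivefold $A$. We show that the $27$ surfaces of Conder, Dewey and Izadi, or their limits, generate the even primal cohomology of $\T$ over $\bZ$, and that they generate the even primal Chow motive. Up to bounded $2$-primary torsion, we compute $\CH^2(\T)$ modulo cycles restricted from $A$. For very general $A$ the result is the weight lattice of $E_6$, and the algebraic classes have index exactly $2$ among the integral Hodge classes of degree $4$ on $\T$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $A$ be a complex principally polarized abelian variety (ppav) of dimension $5$, and suppose that its symmetric theta divisor $i:\T\hookrightarrow A$ is smooth. The part of the cohomology of $\T$ which is not accounted for by $A$ is measured by the primal lattice and its dual,
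\[
\bK:=\Ker\bigl(i_*:H^4(\T,\bZ)\to H^6(A,\bZ)\bigr),\qquad
\bK^\vee=H^4(\T,\bZ)/i^*H^4(A,\bZ).
\]
These are Hodge structures of rank $78$ and level $2$. For general $A$, Izadi, Tam\'as and Wang proved the general Hodge conjecture for $\bK_\bQ$ \cite{ITW}. Izadi and Wang showed that the part $\bK^+$ fixed by $-1$ has rank $6$ and consists of Hodge classes, and that the anti-invariant part is simple when $A$ is very general \cite{IW}.

A general $A$ is a Prym variety in $27$ ways. Conder, Dewey and Izadi \cite[Theorem 1]{CDI} associated a surface $V_j\subset\T$ to each of them, and proved that the differences $[V_j]-[V_k]$ span a sublattice of finite index in $\bK^+$, isometric to $\E(2)$. Thus, for general $A$, the surfaces account for the even primal cycles up to homological equivalence and with rational coefficients.

We extend this theorem to all smooth theta divisors, to integer coefficients, and to rational equivalence. Denote by $\omega_1,\dots,\omega_{27}$ the vectors of the weight lattice $\E^\vee$ defined by the lines on a cubic surface.

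\begin{theoremi}\label{main}
Let $(A,\T)$ be any ppav of dimension $5$ with $\T$ smooth. There are effective $2$-cycles $V_1,\dots,V_{27}$ on $\T$ (the surfaces of \cite{CDI} if $A$ is very general, and limits of them otherwise) with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The differences $[V_j]-[V_k]$ generate $\bK^+$, and
\[
H^4(\T,\bZ)^+=i^*H^4(A,\bZ)+\textstyle\sum_j\bZ[V_j].
\]
The assignment $[V_j]\mapsto\omega_j$ defines isometries $(\bK^\vee)^+\cong\E^\vee(2)$ and $\bK^+\cong\E(2)$.
\item The kernel and the cokernel of the cycle class map
\[
\cl:\CH^2(\T)/i^*\CH^2(A)\longrightarrow\Hdg(\bK^\vee)
\]
are killed by $2^{12}$. The subgroup generated by the $V_j$ maps isomorphically onto $(\bK^\vee)^+$.
\item Suppose $A$ is very general. Then
\[
\CH^2(\T)/i^*\CH^2(A)\cong\E^\vee\oplus T,\qquad 256\,T=0,
\]
where the first summand is generated by the $V_j$. The group of algebraic classes in $H^4(\T,\bZ)$ is $\sum_j\bZ[V_j]$, and it has index $2$ in the group of integral Hodge classes.
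\end{enumerate}
\end{theoremi}

We do not know whether $T=0$, nor whether $\cl$ is surjective for the special ppav with extra Hodge classes in $\bK$.

Our second result concerns cycles of all dimensions. Diaz \cite{Di} constructed a direct summand $\fk$ of the rational Chow motive $\h(\T)$ whose cohomology is $\bK_\bQ$. We determine its even part.

\begin{theoremi}\label{motive}
For every ppav $(A,\T)$ of dimension $5$ with $\T$ smooth, $\fk^+\cong\one(-2)^{\oplus6}$. Hence
\[
\h(\T)^+\cong\h^0(A)\oplus\h^2(A)\oplus\h^4(A)\oplus\h^8(A)(1)\oplus\h^{10}(A)(1)\oplus\one(-2)^{\oplus6}.
\]
Every element of $\CH^*(\T)_\bQ$ fixed by $-1$ is the sum of a cycle restricted from $A$ and a rational combination of the $V_j$.
\end{theoremi}

Part (a) of Theorem \ref{main} is deduced from the intersection numbers of \cite{CDI}, using Donagi's computation of the monodromy of the Prym map \cite{Do} and a vanishing cycle. Its analog for curves on the intersection of two theta divisors in an abelian fourfold is in \cite{Kr} and \cite[Corollary 3.5]{CDI}. In part (c), the existence of a non-algebraic Hodge class is a direct consequence of the theorem of Engel, de Gaay Fortman and Schreieder \cite{EGS}. What we add there is that their obstruction is the only one.

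The statements about rational equivalence come from a $\bP^1$-bundle $S$ over $\T$, which parametrizes lifts of canonical divisors to the double cover of a curve of genus $6$. Two lifts of the same canonical divisor which lie in $S$ share an even number of points. This parity constraint expresses $256$ times the diagonal of $S$, generically, through subdivisors of degree at most $5$, and these can be recovered from $A$. The use of subdivisors goes back to Collino's work on symmetric products \cite{Co}. Banerjee \cite{Ba} has applied Collino's method to rational zero-cycles on Prym theta divisors; we do not use his results. We pass from zero-cycles to surfaces by the method of Bloch and Srinivas \cite{BS}.

Section \ref{sec:prym} recalls the $27$ surfaces and explains how to specialize cycles. Section \ref{sec:lattice} computes the two even lattices. In Section \ref{sec:lifts} we construct the correspondences on $S$. They give a decomposition of the diagonal of $\T$ in Section \ref{sec:diagonal}, which is applied to $\CH^2(\T)$ in Section \ref{sec:codim2}. Section \ref{sec:motive} treats the even motive, and Section \ref{sec:proof} completes the proofs.

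\section*{Notation}

Throughout, $(A,\T)$ is a ppav of dimension $5$ over $\bC$, with $\T$ smooth and symmetric. Two symmetric theta divisors differ by translation by a point of order $2$, which commutes with $-1$, so the choice is immaterial. We write $\theta$ for the class of $\T$ and for its restriction to $\T$, and $\iota$ for the involution $-1$ of $\T$. A superscript $+$ denotes invariants under $\iota$.

Put $H:=H^4(\T,\bZ)$ and $M:=i^*H^4(A,\bZ)$. By the Lefschetz theorems, $H$ and $H/M$ are torsion free, $M\cong H^4(A,\bZ)$, and $H_\bQ$ is the orthogonal direct sum of $M_\bQ$ and $\bK_\bQ$. As $H$ is unimodular, orthogonal projection identifies $H/M$ with the dual lattice $\bK^\vee\subset\bK_\bQ$. Its subgroup of Hodge classes is $\Hdg(\bK^\vee)$.

The root lattice $\E$ is positive definite, and $\E(2)$ is the same group with the form doubled. Chow groups have integer coefficients unless a subscript $\bQ$ appears. The diagonal of a variety $Y$ is $\Delta_Y$, and the transpose of a correspondence $\Gamma$ is ${}^t\Gamma$.

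\section{Prym varieties and the 27 surfaces}\label{sec:prym}

\subsection{Prym varieties}\label{prym}
The Prym map $\mathcal R_6\to\mathcal A_5$ is generically finite of degree $27$ \cite{DS}. Suppose $A$ is very general, and let $\pi:\tX\to X$ be one of the \'etale double covers with Prym variety $A$. Then $X$ is a general curve of genus $6$. Let $\sigma$ be the covering involution, and write $p':=\sigma(p)$.

We use the following results of Mumford \cite{Mu1,Mu2}. The line bundles $L$ on $\tX$ with norm $\omega_X$ form two connected components $P^+$ and $P^-$, on which $h^0(L)$ is even and odd respectively. For each $p\in\tX$, the map $L\mapsto L(p'-p)$ exchanges them. One can identify $A$ with $P^+$ in such a way that
\[
\T=\{L\in P^+\mid h^0(L)>0\},\qquad \iota(L)=\omega_{\tX}\otimes L^{-1}=\sigma^*L.
\]
Points with $h^0(L)\ge4$ are singular on $\T$, so in our case $h^0(L)=2$ for all $L\in\T$.

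\subsection{The surfaces}\label{surfaces}
The tetragonal relation identifies the $27$ covers $\tX_j\to X_j$ with the lines $\ell_j$ on a smooth cubic surface, and the monodromy group of the Prym map is the full automorphism group $W(\E)$ of this configuration \cite[Theorem 4.2]{Do}. We call $\{j,k,l\}$ a \emph{triangle} if $\ell_j,\ell_k,\ell_l$ are distinct and coplanar. For the $j$-th cover, choose $p\in\tX_j$ and set
\[
V_j:=\{L\in P^+\mid h^0(L(-p))\ge2\}\subset\T.
\]
For very general $A$, the following facts are proved in \cite{CDI}.
\begin{enumerate}[label=(S\arabic*)]
\item The algebraic equivalence class of $V_j$ depends only on the cover and is fixed by $\iota$. One has $i_*[V_j]=\theta^3/3$ \cite[Lemma 1.3 and \S1.8]{CDI}.
\item For each triangle, $V_j+V_k+V_l$ is algebraically equivalent to $\theta^2$ on $\T$ \cite[Corollary 1.4]{CDI}.
\item $[V_j]\cdot[V_k]=14-2\,\ell_j\cdot\ell_k$ for all $j,k$ \cite[Theorem 2.1 and \S7]{CDI}.
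\item The space of Hodge classes in $H_\bQ$ is $\bQ\theta^2\oplus\bK^+_\bQ$, and $\dim\bK_\bQ^+=6$ (\cite[Theorem 1]{CDI}, based on \cite{IW}).
\end{enumerate}

\subsection{Weights}
The weights $\omega_j$ satisfy $(\omega_j,\omega_k)=\frac13-\ell_j\cdot\ell_k$. They generate $\E^\vee$, their differences generate $\E$, and every root has product $1$ with some $\omega_j$.

\begin{lemma}\label{presentation}
The relations $\omega_j+\omega_k+\omega_l=0$, for $\{j,k,l\}$ a triangle, generate all integral relations among the $\omega_j$.
\end{lemma}
\begin{proof}
Let $G$ be the abelian group generated by the lines, subject to these relations. It surjects onto $\E^\vee\cong\bZ^6$, so it suffices to generate $G$ by six elements. In Schl\"afli's notation the lines are $a_m$, $b_m$ and $c_{mn}=c_{nm}$, with $1\le m\ne n\le6$. The relations $a_m+b_n+c_{mn}=0$ show that $r:=b_m-a_m$ is independent of $m$, and that $c_{mn}=-a_m-a_n-r$. The relation $c_{12}+c_{34}+c_{56}=0$ then reads $a_1+\dots+a_6=-3r$. So $a_1,\dots,a_5,r$ generate $G$.
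\end{proof}

\subsection{Specialization}\label{specialization}
Now let $\T$ be any smooth theta divisor. In a fine moduli space of ppav with level structure and symmetric theta divisor, join $(A,\T)$ to a very general point by an irreducible curve. This gives a smooth family $(A_t,\T_t)$ over a smooth connected curve $C$, with $(A_0,\T_0)=(A,\T)$, all but countably many of whose members are very general.

The geometric generic fiber is obtained from a very general fiber by an isomorphism of fields $\bC\cong\overline{\bC(C)}$ \cite[Lemma 2.1]{Vi}. Consequently any finite set of cycles on products of copies of a very general $A_t$ and $\T_t$, together with rational equivalences between them, is defined on the generic fiber after a finite base change. We can then specialize it to $t=0$. Specialization commutes with pullbacks, pushforwards and intersection products \cite[\S20.3]{Fu}. Since it is computed by taking closures, it preserves effectivity, and it preserves the property that no component of a cycle on $\T\times\T$ dominates the second factor. On cohomology classes it is given by parallel transport.

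We define the cycles $V_j$ on $\T$ by specializing the $27$ surfaces of the geometric generic fiber. In the same way, the Abel--Prym curve specializes to a $1$-cycle $\gamma$ on $A$ of class $2\theta^4/4!$ (see \cite[Chapter 12]{BL}).

\section{The even lattices}\label{sec:lattice}

In this section $A$ is very general.

\subsection{Upper and lower bounds}
By (S1), the image of $[V_j]$ in $\bK^\vee\subset\bK_\bQ$ is $v_j:=[V_j]-\theta^2/3$, and it is fixed by $\iota$. On $\T$ we have $\theta^4=120$ and $[V_j]\cdot\theta^2=40$, so (S3) gives
\[
v_j\cdot v_k=\tfrac23-2\,\ell_j\cdot\ell_k=2(\omega_j,\omega_k).
\]
Let $\bW\cong\E^\vee(2)$ be the group generated by the $v_j$, and $\bL\cong\E(2)$ the group generated by their differences. Both have full rank in $\bK_\bQ^+$, where the dual of $\bW$ is $\frac12\bL$ and the dual of $\bL$ is $\frac12\bW$. Since $\bK$ and $\bK^\vee$ pair integrally,
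\begin{equation}\label{bounds}
\bL\subseteq\bK^+\subseteq\tfrac12\bL,\qquad \bW\subseteq(\bK^\vee)^+\subseteq\tfrac12\bW.
\end{equation}

\begin{lemma}\label{dichotomy}
In each of the two chains \eqref{bounds}, one of the inclusions is an equality.
\end{lemma}
\begin{proof}
Take a loop in a small dense Zariski open subset of $\mathcal A_5$, and transport $\T$ along a lift of this loop to the Siegel space. The pairs $(A,\T)$ at the two ends are identified by an isomorphism of ppav followed by a translation of order at most $2$. We obtain an isometry of $H$ which preserves $M$ and commutes with $\iota$. By (S1), it permutes the $[V_j]$ in the same way as the loop permutes the $27$ covers. By Donagi's theorem, $\bK^+$ and $(\bK^\vee)^+$ are therefore stable under $W(\E)$.

The index of $\E$ in $\E^\vee$ is $3$. Hence $\frac12\bL/\bL$ and $\frac12\bW/\bW$ are both isomorphic to the $W(\E)$-module $\E/2\E$, on which the form is nondegenerate modulo $2$. This module is simple. Indeed, a nonzero element $x$ has odd product with some root $r$, and then $x-s_r(x)=r$, where $s_r$ is the reflection in $r$. So the submodule generated by $x$ contains one root, and hence all of them.
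\end{proof}

\subsection{A vanishing cycle}
It remains to exclude the upper bounds.

\begin{proposition}\label{lattices}
$\bK^+=\bL$ and $(\bK^\vee)^+=\bW$.
\end{proposition}
\begin{proof}
The form on $\frac12\bL\cong\E(\frac12)$ is not integral, so $\bK^+=\bL$ by Lemma \ref{dichotomy}.

There is a ppav of dimension $5$ whose theta divisor has ordinary double points at two distinct points $x$ and $-x$. One can take a general point of the component $N_0'$ of the Andreotti--Mayer divisor (see \cite{De} and \cite[Introduction]{IW}). On a nearby smooth theta divisor, let $\delta$ be the class of the vanishing $4$-sphere at $x$, so that $\delta^2=2$. The sphere lies in a small ball of the abelian variety, which is disjoint from its image under $-1$. Hence $i_*\delta=0$ and $\delta\cdot\iota_*\delta=0$. By parallel transport we get a class $\delta\in\bK$ with the same properties on $\T$.

Now $r:=\delta+\iota_*\delta$ lies in $\bK^+=\bL$ and $r^2=4$, so $r$ corresponds to a root of $\E$. Choose $j$ with $v_j\cdot r=2$. Since $v_j$ is fixed by $\iota$, we get $v_j\cdot\delta=1$. Thus $v_j/2\notin\bK^\vee$, and Lemma \ref{dichotomy} gives $(\bK^\vee)^+=\bW$.
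\end{proof}

\section{Lifts of canonical divisors}\label{sec:lifts}

We keep $A$ very general and fix one cover $\pi:\tX\to X$ as in \S\ref{prym}.

\subsection{The variety of lifts}
Let $\rho:S\to\T$ be the $\bP^1$-bundle whose fiber over $L$ is the pencil $|L|$. It is one of the two special subvarieties associated to $|\omega_X|$ (cf.\ \cite{Be}). The points of $S$ are effective divisors of degree $10$ on $\tX$, and $D\mapsto\pi_*D$ defines a finite surjective morphism
\[
\varphi:S\longrightarrow|\omega_X|\cong\bP^5.
\]
It is flat, since both varieties are smooth.

Let $U\subset|\omega_X|$ be the open set of reduced divisors any five of whose points impose independent conditions on $|\omega_X|$. It is nonempty by the general position theorem \cite[III, \S1]{ACGH}. A divisor in $U$ has $2^{10}$ lifts to $\tX$. Replacing one point of a lift by its conjugate changes the parity of $h^0$. So exactly $2^9$ of the lifts lie in $S$, and $\varphi$ is \'etale over $U$. Moreover, if $D,D_1\in S$ lie over the same point of $U$, then their number of common points satisfies
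\[
m(D,D_1)\in\{0,2,4,6,8,10\}.
\]
It equals $10$ exactly when $D_1=D$, and $0$ exactly when $D_1=\sigma D$.

\subsection{Subdivisors}\label{subdivisors}
For $0\le k\le5$, put
\[
J_k^\circ:=\{(G,N)\in\tX^{(k)}\times U\mid\pi_*G\le N\}.
\]
This is a finite \'etale cover of $U$. By the definition of $U$, it is also an open subset of the $\bP^{5-k}$-bundle with fibers $|\omega_X(-\pi_*G)|$ over the open set $\{G\in\tX^{(k)}\mid h^0(\pi_*G)=1\}$. In particular it is irreducible.

Choose a smooth projective compactification $J_k$ of $J_k^\circ$ to which the projections $q_k:J_k\to\tX^{(k)}$ and $J_k\to|\omega_X|$ extend. As $J_k^\circ$ is proper over $U$, it is the whole preimage of $U$. Let $\Gamma_k\subset S\times J_k$ be the closure of
\[
\{(D,(G,N))\mid N\in U,\ \pi_*D=N,\ G\le D\}.
\]
Over $U$, both projections of $\Gamma_k$ are finite and \'etale.

Let $F\supseteq\bC$ be a field. We write zero-cycles over $F$ as Galois invariant sums of geometric points. If a correspondence is finite and flat over a neighborhood of a point, then it sends the class of this point to the class of its fiber. So, for $D\in S(F)$ lying over $N\in U(F)$,
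\begin{equation}\label{fibers}
\Gamma_{k*}[D]=\sum_{\substack{G\le D\\ \deg G=k}}[(G,N)],\qquad
{}^t\Gamma_{k*}\Gamma_{k*}[D]=\sum_{\varphi(D_1)=N}\binom{m(D,D_1)}{k}[D_1].
\end{equation}

\begin{lemma}\label{parity}
Put $R_k:={}^t\Gamma_k\circ\Gamma_k$. If $D\in S(F)$ lies over $U$, then
\[
256\,[D]=(7R_1-14R_2+18R_3-16R_4+8R_5)_*[D]\quad\text{in }\CH_0(S_F).
\]
\end{lemma}
\begin{proof}
The polynomial
\[
7\binom m1-14\binom m2+18\binom m3-16\binom m4+8\binom m5=256\binom{m/2}{5}
\]
vanishes at $m=0,2,4,6,8$ and equals $256$ at $m=10$. Now apply \eqref{fibers}.
\end{proof}

\section{A decomposition of the diagonal}\label{sec:diagonal}

\begin{proposition}\label{diagonal}
For every smooth $\T$ there are a class $Z\in\CH^4(\T\times A)$ and a $4$-cycle $Z'$ on $\T\times\T$, no component of which dominates the second factor, such that
\[
256\,\Delta_\T=(\mathrm{id}\times i)^*Z+Z'\quad\text{in }\CH^4(\T\times\T).
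\]
\end{proposition}
\begin{proof}
By \S\ref{specialization} we may assume that $A$ is very general, and use the notation of Section \ref{sec:lifts}. Let $F:=\bC(\T)$, let $\xi\in\T(F)$ be the generic point, and let $L_\xi$ be the corresponding line bundle on $\tX_F$.

Let $Y$ be a smooth projective complex variety. We say that an element of $\CH_0(Y_F)$ \emph{comes from $A$} if it equals $\Gamma_*[i(\xi)]$ for some $\Gamma\in\CH_5(A\times Y)$ defined over $\bC$. Such elements form a subgroup, and they are preserved by correspondences defined over $\bC$. The class $[\xi]$ is the restriction of $\Delta_\T$ to the generic fiber of the second projection. By the localization sequence, it is therefore enough to show that $256[\xi]$ comes from $A$; one then takes $Z={}^t\Gamma$.

\emph{Step 1: a lift of $\xi$.} Pick a complex point $D_0\in\varphi^{-1}(U)$, and a point $p$ of $D_0$ which is not a base point of the pencil $|D_0|$. Over the open set of $L\in\T$ for which $p$ is not a base point, the divisor of $|L|$ containing $p$ defines a section of $\rho$. This section passes through $D_0$. Its value at $\xi$ is therefore a point
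\[
D=E+p\in S(F)
\]
lying over $U$, with $E\in\tX^{(9)}(F)$ and $h^0(L_\xi(-p))=1$.

\emph{Step 2: the class $[E+p']\in\CH_0(\tX^{(10)}_F)$ comes from $A$.} The number $h^0(L_\xi(p'-p))$ is odd and at most $2$, so it equals $1$. Thus $i(\xi)$ lies in the open subset of $A=P^+$ where $h^0(L(p'-p))=1$. On this open set, taking the unique divisor of $|L(p'-p)|$ defines a morphism to $\tX^{(10)}$. It sends $i(\xi)$ to $E+p'$, so the closure of its graph is the required correspondence.

\emph{Step 3: the subdivisors of $D$ come from $A$.} For a reduced divisor $E_1$ of degree $n$ on $\tX_F$ and $k\le n$, let $s_k(E_1)\in\CH_0(\tX^{(k)}_F)$ be the sum of its subdivisors of degree $k$. This is the image of $[E_1]$ under the correspondence
\[
\tX^{(n)}\longleftarrow\tX^{(k)}\times\tX^{(n-k)}\longrightarrow\tX^{(k)}
\]
given by addition and projection. By Step 2, all the $s_k(E+p')$ come from $A$. For $1\le k\le5$ and $x\in\{p,p'\}$ we have
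\[
s_k(E+x)=s_k(E)+a_{x*}s_{k-1}(E),
\]
where $a_x:\tX^{(k-1)}\to\tX^{(k)}$ adds $x$. Also $s_0(E)=s_0(E+p')$. The case $x=p'$ shows by induction on $k$ that $s_k(E)$ comes from $A$. The case $x=p$ then shows that $s_k(D)$ comes from $A$.

\emph{Step 4: conclusion.} Over $\tX^{(k)}$, the variety $J_k$ is birational to $\tX^{(k)}\times\bP^{5-k}$. By birational invariance of $\CH_0$ \cite[Example 16.1.11]{Fu}, the map
\[
q_{k*}:\CH_0((J_k)_F)\longrightarrow\CH_0(\tX^{(k)}_F)
\]
is an isomorphism. Its inverse is induced by a correspondence over $\bC$, namely the closure of the graph of a rational section of $q_k$. By \eqref{fibers} we have $q_{k*}\Gamma_{k*}[D]=s_k(D)$. Hence $\Gamma_{k*}[D]$ comes from $A$, and so does $R_{k*}[D]$. By Lemma \ref{parity}, $256[D]$ comes from $A$. Applying $\rho_*$, so does $256[\xi]$.
\end{proof}

\section{Cycles of codimension two}\label{sec:codim2}

In this section $\T$ is any smooth theta divisor.

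\subsection{Reduction to divisors on a threefold}
Each component of $Z'$ maps onto a subvariety of dimension at most $3$ in the second factor. Resolve this subvariety, and multiply it by a projective space to make its dimension $3$. Taking the disjoint union over the components, we get a smooth projective $B$ of pure dimension $3$, a morphism $f:B\to\T$ and a cycle $\Phi\in\CH^3(\T\times B)$ with $Z'=(\mathrm{id}\times f)_*\Phi$. Proposition \ref{diagonal} now gives
\begin{equation}\label{action}
256\,z=i^*Z_*z+f_*\Phi_*z
\end{equation}
for $z\in\CH^2(\T)$, where $\Phi_*z\in\Pic(B)$. The same formula holds for $z\in H$, with $\Phi_*z\in H^2(B,\bZ)$.

\subsection{A Lefschetz operator}
Let $\gamma$ be the $1$-cycle of \S\ref{specialization}, and define a self-correspondence of $\T$ by
\[
y(z):=i^*(\gamma*i_*z),
\]
where $*$ is the Pontryagin product. It maps $\CH^2(\T)$ into $i^*\CH^2(A)$, and it kills $\bK$. Since $\theta^4/4!$ is an integral class, $y/2$ maps $H$ into $M$.

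Pontryagin product with $\theta^4/4!$ is the dual Lefschetz operator of $\theta$ \cite{Ku}. So, if $a\in H^k(A,\bQ)$ is primitive,
\[
y(i^*(\theta^ra))=2(r+1)(5-k-r)\,i^*(\theta^ra).
\]
Thus $y$ is diagonalizable on $H^3(\T,\bQ)=i^*H^3(A,\bQ)$, with eigenvalues $4$ and $12$. It is also diagonalizable on $M_\bQ$, with eigenvalues $2$, $8$ and $18$, and the last eigenspace is $\bQ\theta^2$.

\begin{lemma}\label{trivial}
Let $z\in\CH^2(\T)$.
\begin{enumerate}[label=(\alph*)]
\item If $z$ is homologically trivial, then $256\,z\in i^*\CH^2(A)$.
\item If $z$ is algebraically trivial, then $z\in i^*\CH^2(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that $f_*\Pic^0(B)\subseteq i^*\CH^2(A)$. The correspondence $w:=(y-4)(y-12)$ kills $H^3(\T,\bQ)$. Hence $\Phi_*wf_*$ acts as zero on $H^1(B,\bQ)$, and so induces the zero endomorphism of the abelian variety $\Pic^0(B)$. For $\lambda\in\Pic^0(B)$, formula \eqref{action} then gives $256\,wf_*\lambda\in i^*\CH^2(A)$. Modulo $i^*\CH^2(A)$, the operator $w$ is multiplication by $48$. So $f_*(256\cdot48\,\lambda)\in i^*\CH^2(A)$, and the claim follows because $\Pic^0(B)$ is divisible.

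If $z$ is homologically trivial, then $\Phi_*z\in\Pic^0(B)$, so (a) follows from \eqref{action}. The algebraically trivial classes form a divisible group, so (a) implies (b).
\end{proof}

\begin{proposition}\label{kercoker}
The kernel and the cokernel of $\cl$ are killed by $2^{12}$.
\end{proposition}
\begin{proof}
Put $u:=(y-2)(y-8)$. It acts as multiplication by $16$ on $\CH^2(\T)/i^*\CH^2(A)$, on $H/M$ and on $\bK_\bQ$. It maps $M_\bQ$ into $\bQ\theta^2$. Moreover $u=4(y/2-1)(y/2-4)$ on $H$, and $\theta^2/2$ is indivisible in $M$, so
\[
u(M)\subseteq4M\cap\bQ\theta^2=2\bZ\theta^2.
\]

Suppose $z\in\CH^2(\T)$ has class in $M$. Then $uz-n\theta^2$ is homologically trivial for some $n\in\bZ$. By Lemma \ref{trivial}(a) we have $256\,uz\in i^*\CH^2(A)$, and hence $2^{12}z\in i^*\CH^2(A)$.

Now suppose that the image $\bar b\in\bK^\vee\subset\bK_\bQ$ of $b\in H$ is a Hodge class. Then $ub\in16\bar b+\bQ\theta^2$ is an integral Hodge class on $\T$. By the Lefschetz $(1,1)$ theorem, $\Phi_*ub$ is the class of a divisor on $B$. By \eqref{action}, the class $256\,ub$ is congruent modulo $M$ to the algebraic class $f_*\Phi_*ub$. So $2^{12}\bar b$ lies in the image of $\cl$.
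\end{proof}

\section{The even motive}\label{sec:motive}

\subsection{Motives}\label{motives}
We use contravariant Chow motives with rational coefficients. Put $\varepsilon:=\frac12(\Delta_\T+\iota)$ and $\h(\T)^+:=(\T,\varepsilon)$, identifying an involution with its graph.

We need two facts about Kimura's finite-dimensional motives \cite{Ki}. They include the motives of curves and of abelian varieties, and they are stable under twists, sums, tensor products and direct summands. Also, a finite-dimensional motive with zero cohomology is zero.

Diaz \cite[Theorems 1.1 and 1.2, and \S3]{Di} constructed an idempotent $\varpi=\Delta_\T-i^*\circ Q\circ i_*$ such that $\fk:=(\T,\varpi)$ has cohomology $\bK_\bQ$, and such that $i^*$ and $i_*$ induce
\begin{equation}\label{diaz}
\h(\T)\cong\fk\oplus\bigoplus_{n=0}^4\h^n(A)\oplus\bigoplus_{n=7}^{10}\h^n(A)(1).
\end{equation}
Here $Q$ is built from the Lefschetz operators of $A$ and the canonical projectors onto the $\h^n(A)$, so it commutes with $-1$. Thus \eqref{diaz} is compatible with $-1$, which acts on $\h^n(A)$ by $(-1)^n$. We set $\fk^+:=(\T,\varpi\circ\varepsilon)$.

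\begin{lemma}\label{tate}
Let $\T$ be any smooth theta divisor. If $\h(\T)^+$ is finite-dimensional, then six of the cycles $(\varpi\circ\varepsilon)_*V_j$ define an isomorphism $\one(-2)^{\oplus6}\to\fk^+$.
\end{lemma}
\begin{proof}
The cycle $(\varpi\circ\varepsilon)_*V_j$ has class $v_j$. Choose six indices for which the $v_j$ form a basis of $\bK_\bQ^+$. Intersection with the corresponding $V_j$ defines a morphism $\fk^+\to\one(-2)^{\oplus6}$. Its composition with the morphism of the statement is the invertible matrix $(v_j\cdot v_k)$. So $\one(-2)^{\oplus6}$ is a direct summand of $\fk^+$. The complement is finite-dimensional and has no cohomology, so it is zero.
\end{proof}

\subsection{Subdivisors of degree at most four}
For the rest of this section $A$ is very general, and we use the notation of Section \ref{sec:lifts}. The general curve $X$ has no pencil of degree at most $3$, and $W^1_4(X)$ consists of five reduced points \cite[Chapter V]{ACGH}. The five maps $X\to\bP^1$ of degree $4$ are simply branched, because covers with fewer than $18$ branch points depend on fewer than $15$ moduli.

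\begin{lemma}\label{Jk}
For $k\le4$, the variety
\[
\{(G,N)\in\tX^{(k)}\times|\omega_X|\mid\pi_*G\le N\}
\]
is smooth and irreducible, so it may be taken as $J_k$. Its motive is finite-dimensional.
\end{lemma}
\begin{proof}
For $k\le3$ it is a projective bundle over $\tX^{(k)}$, whose motive is a summand of $\h(\tX)^{\otimes k}$.

For $k=4$, consider the evaluation map from $H^0(\omega_X)\otimes\cO$ to the rank $4$ bundle on $\tX^{(4)}$ with fibers $H^0(\omega_X|_{\pi_*G})$. Our variety parametrizes lines in its kernel. By Clifford's theorem the rank is everywhere at least $3$. The scheme $Y$ where the rank is $3$ is the preimage of the five disjoint reduced pencils $\bP^1\subset X^{(4)}$ \cite[IV, \S\S1 and 3]{ACGH}.

We claim that $Y$ is a smooth curve. The map $\tX^{(4)}\to X^{(4)}$ is \'etale at $G\in Y$ unless $G$ contains a pair $x+x'$. In that case the other two points of $\pi_*G$ are simple, and the map is locally a double cover branched along the diagonal of $X^{(4)}$. The pencil is transverse to the diagonal, since it is simply branched. This proves the claim.

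Near a point of $Y$, row and column operations reduce the evaluation map to the direct sum of a $3\times3$ identity matrix and a row $(t_1,t_2,t_3)$. The $t_n$ generate the ideal of $Y$, so they are part of a system of local coordinates. Our variety is locally the smooth irreducible hypersurface $\sum t_nx_n=0$ in $\tX^{(4)}\times\bP^2$. Away from $Y$ it is a $\bP^1$-bundle. Hence it is smooth and irreducible, and we call it $J_4$.

On the blowup of $\tX^{(4)}$ along $Y$ the ideal $(t_1,t_2,t_3)$ becomes invertible, so the kernel of the evaluation map becomes a subbundle of rank $2$. The associated $\bP^1$-bundle maps onto $J_4$. Its motive is finite-dimensional by the blowup and projective bundle formulas, and contains $\h(J_4)$ as a direct summand.
\end{proof}

\begin{proposition}\label{finite}
If $A$ is very general, then $\h(\T)^+$ is finite-dimensional.
\end{proposition}
\begin{proof}
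Take $J_0,\dots,J_4$ as in Lemma \ref{Jk}. There are rational numbers $c_k$ such that
\[
\sum_{k=0}^4c_k\binom mk=\frac{(m-2)(m-4)(m-6)(m-8)}{384}.
\]
This polynomial equals $1$ at $m=0,10$ and vanishes at $m=2,4,6,8$.

The composition ${}^t\Gamma_k\circ\Gamma_k$ is represented by a $5$-cycle supported on $S\times_{|\omega_X|}S$. This fiber product is finite over $\bP^5$, so such a cycle is determined by its restriction over $U$, where it is given by \eqref{fibers}. Therefore
\[
\Delta_S+\sigma=\sum_{k=0}^4c_k\,{}^t\Gamma_k\circ\Gamma_k\quad\text{in }\CH^5(S\times S)_\bQ.
\]
It follows that the $\sigma$-invariant part of $\h(S)$ is a direct summand of $\bigoplus_{k\le4}\h(J_k)$, so it is finite-dimensional. Finally, $\rho^*:\h(\T)\to\h(S)$ has a left inverse, and $\rho\circ\sigma=\iota\circ\rho$. Hence $\h(\T)^+$ is a direct summand of this invariant part.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

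\begin{proof}[Proof of Theorem \ref{main}]
(a) For very general $A$, this follows from Proposition \ref{lattices}, since $M\subseteq H^+$ and $H^+/M\subseteq(\bK^\vee)^+=\bW$. The statement is invariant under parallel transport, so by \S\ref{specialization} it holds for every smooth $\T$.

(b) The first assertion is Proposition \ref{kercoker}. For very general $A$, (S2) and Lemma \ref{trivial}(b) show that
\[
V_j+V_k+V_l\in i^*\CH^2(A)
\]
for every triangle. These relations specialize to every smooth $\T$. By Lemma \ref{presentation}, there is a homomorphism $\E^\vee\to\CH^2(\T)/i^*\CH^2(A)$ sending $\omega_j$ to $V_j$. By (a), its composition with $\cl$ is an isomorphism onto $(\bK^\vee)^+$.

(c) Let $A$ be very general. By (S4), every integral Hodge class in $H$ is fixed by $\iota$, and the Hodge classes in $M$ are the multiples of $\theta^2/2$. So by (a) the group of integral Hodge classes is
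\[
\bZ\,\frac{\theta^2}{2}+\sum_j\bZ[V_j].
\]
By (S2), the class $\theta^2$ lies in $\sum_j\bZ[V_j]$. On the other hand $i_*(\theta^2/2)=3\cdot\theta^3/3!$. By \cite[Theorem 1.1]{EGS}, on a very general ppav of dimension $g\ge4$, every algebraic class of codimension $c$ with $2\le c\le g-1$ is an even multiple of $\theta^c/c!$. Hence $\theta^2/2$ is not algebraic on $\T$. It follows that $\sum_j\bZ[V_j]$ is the group of algebraic classes, and that its index is $2$.

By (S4) we also have $\Hdg(\bK^\vee)=(\bK^\vee)^+$. So (b) gives $\CH^2(\T)/i^*\CH^2(A)\cong\E^\vee\oplus T$ with $T:=\Ker(\cl)$. A cycle representing an element of $T$ has an algebraic class lying in $M$, which must be an integer multiple of $\theta^2$. Thus every element of $T$ has a homologically trivial representative, and $256\,T=0$ by Lemma \ref{trivial}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{motive}]
Suppose first that $A$ is very general. By Proposition \ref{finite} and Lemma \ref{tate}, the idempotent $\varpi\circ\varepsilon$ factors through $\one(-2)^{\oplus6}$. Given the form of $\varpi$, we obtain an identity
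\begin{equation}\label{evenidentity}
\varepsilon=(\mathrm{id}\times i)^*R+\sum_{n=1}^6\alpha_n\times\beta_n\quad\text{in }\CH^4(\T\times\T)_\bQ,
\end{equation}
with $R\in\CH^4(\T\times A)_\bQ$ and $\alpha_n,\beta_n\in\CH^2(\T)_\bQ$. By \S\ref{specialization}, an identity of the form \eqref{evenidentity} holds for every smooth $\T$. It exhibits $\h(\T)^+$ as a direct summand of $\h(A)\oplus\one(-2)^{\oplus6}$, so $\h(\T)^+$ is always finite-dimensional. Lemma \ref{tate} and \eqref{diaz} now give the two isomorphisms of the theorem.

In particular, every $\iota$-invariant element of $\CH^*(\T)_\bQ$ is congruent modulo $i^*\CH^*(A)_\bQ$ to a combination of the cycles $\varepsilon_*V_j$. The difference $\varepsilon_*V_j-V_j$ is homologically trivial, so it lies in $i^*\CH^2(A)_\bQ$ by Lemma \ref{trivial}(a). This proves the last assertion.
\end{proof}

\begin{remark}
Smoothness cannot be dropped from Theorem \ref{main}(b). Let $A$ be the Jacobian of a general curve $C$ of genus $5$. The map $C^{(4)}\to\T$ contracts one irreducible surface to a curve and is an isomorphism elsewhere. So $\CH_2(\T)$ is the quotient of $\CH^2(C^{(4)})$ by a cyclic group. If $\eta$ is the class of $p+C^{(3)}$, then $H^3(C^{(4)},\bQ)=H^3(A,\bQ)\oplus\eta H^1(A,\bQ)$. The Abel--Jacobi invariants of the cycles $\eta\cdot\lambda$, for $\lambda\in\Pic^0(A)$, therefore fill the five-dimensional quotient of the intermediate Jacobian of $C^{(4)}$ by that of $A$. Hence $\CH_2(\T)/i^*\CH^2(A)$ has uncountable rank.
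\end{remark}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem[Ba]{Ba} K.~Banerjee, \emph{Zero cycles on Prym varieties}, arXiv:2112.15191.

\bibitem[Be]{Be} A.~Beauville, \emph{Sous-vari\'et\'es sp\'eciales des vari\'et\'es de Prym}, Compositio Math. \textbf{45} (1982), 357--383.

\bibitem[BL]{BL} C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem[BS]{BS} S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem[Co]{Co} A.~Collino, \emph{The rational equivalence ring of symmetric products of curves}, Illinois J. Math. \textbf{19} (1975), 567--583.

\bibitem[CDI]{CDI} J.~Conder, E.~Dewey and E.~Izadi, \emph{Surfaces generating the even primal cohomology of an abelian fivefold}, arXiv:1912.10581.

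\bibitem[De]{De} O.~Debarre, \emph{Le lieu des vari\'et\'es ab\'eliennes dont le diviseur th\^eta est singulier a deux composantes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 687--707.

\bibitem[Di]{Di} H.~A.~Diaz, \emph{The motive of a smooth theta divisor}, arXiv:1603.04345.

\bibitem[Do]{Do} R.~Donagi, \emph{The fibers of the Prym map}, Contemp. Math. \textbf{136} (1992), 55--125.

\bibitem[DS]{DS} R.~Donagi and R.~Smith, \emph{The structure of the Prym map}, Acta Math. \textbf{146} (1981), 25--102.

\bibitem[EGS]{EGS} P.~Engel, O.~de Gaay Fortman and S.~Schreieder, \emph{Matroids and the integral Hodge conjecture for abelian varieties}, arXiv:2507.15704.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[ITW]{ITW} E.~Izadi, Cs.~Tam\'as and J.~Wang, \emph{The primitive cohomology of the theta divisor of an abelian fivefold}, J. Algebraic Geom. \textbf{26} (2017), 107--175.

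\bibitem[IW]{IW} E.~Izadi and J.~Wang, \emph{The irreducible components of the primal cohomology of the theta divisor of an abelian fivefold}, arXiv:1510.00046.

\bibitem[Ki]{Ki} S.-I.~Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. \textbf{331} (2005), 173--201.

\bibitem[Kr]{Kr} T.~Kr\"amer, \emph{On a family of surfaces of general type attached to abelian fourfolds and the Weyl group $W(E_6)$}, arXiv:1309.4739.

\bibitem[Ku]{Ku} K.~K\"unnemann, \emph{A Lefschetz decomposition for Chow motives of abelian schemes}, Invent. Math. \textbf{113} (1993), 85--102.

\bibitem[Mu1]{Mu1} D.~Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4} (1971), 181--192.

\bibitem[Mu2]{Mu2} D.~Mumford, \emph{Prym varieties I}, in: Contributions to analysis, Academic Press, 1974, 325--350.

\bibitem[Vi]{Vi} C.~Vial, \emph{Algebraic cycles and fibrations}, Doc. Math. \textbf{18} (2013), 1521--1553.

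\end{thebibliography}

\end{document}
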